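\documentclass[11pt,a4paper]{amsart}

\usepackage{enumerate}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{construct}[thm]{Construction}
\newtheorem{setup}[thm]{Setup}
\newtheorem{proc}[thm]{Procedure}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\ib}{\mathbf{i}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\DeclareMathOperator{\rep}{rep}

\title{Linear-time perfect matchings in dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $k \ge 3$ and $\gamma>0$, and consider an $n$-vertex $k$-graph in which any $k-1$ vertices lie in at least $(1/k+\gamma)n$ edges. Keevash, Knox and Mycroft showed that a perfect matching, or a certificate that there is none, can be found in time $O(n^{3k^2-7k+1})$. We give a short self-contained proof, which also reduces the running time to $O(n^k)$. The main step is a greedy construction of absorbers that needs no regularity, randomness or hierarchy of constants. It also yields a short proof of their structure theorem.
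\end{abstract}
\maketitle

\section{Introduction}

A perfect matching in a $k$-uniform hypergraph (or $k$-graph) is a set of disjoint edges covering every vertex. In a graph, one can be found efficiently whenever it exists, by the algorithm of Edmonds~\cite{E}. For $k \ge 3$, Karp~\cite{K} showed that even deciding existence is NP-complete. A theorem of Keevash, Knox and Mycroft~\cite{KKM} locates the codegree at which the problem becomes tractable. The purpose of this paper is to give an elementary proof of that theorem.

\subsection{Minimum codegree conditions}

Let $H$ be a $k$-graph on a set $V$ of $n$ vertices. We always assume that $k$ divides $n$, as otherwise there is plainly no perfect matching. The \emph{neighbourhood} of a $(k-1)$-set $A$ is $N(A)=\{v : A \cup \{v\} \in H\}$, and the \emph{minimum codegree} $\delta_{k-1}(H)$ is the least size of a neighbourhood.

R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} proved that the codegree needed to force a perfect matching is $n/2+O(1)$. Karpi\'nski, Ruci\'nski and Szyma\'nska~\cite{KRS} showed that the problem remains tractable a little below this threshold. On the other hand, Szyma\'nska~\cite{S} showed that it is NP-complete under the assumption $\delta_{k-1}(H) \ge \delta n$ for any $\delta<1/k$. Keevash, Knox and Mycroft~\cite[Theorem 1.1]{KKM} gave an algorithm with running time $O(n^{3k^2-7k+1})$ for every $\delta>1/k$. We prove their theorem with a running time that is linear in the number of edges.

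\begin{thm} \label{main}
For any fixed $k \ge 3$ and $\gamma>0$ there is a deterministic algorithm that takes an $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H) \ge (1/k+\gamma)n$ and, in time $O(n^k)$, returns a perfect matching of $H$ or a certificate that $H$ has none. The certificate can be checked in time $O(n^k)$.
\end{thm}

The proof in~\cite{KKM} uses weak hypergraph regularity and the geometric theory of Keevash and Mycroft~\cite{KM}. Han~\cite{H} found a much shorter solution of the decision problem, valid even for $\delta=1/k$, by introducing lattice-based absorption. Han and Keevash~\cite{HK} simplified his argument, made it constructive, and extended it to codegree $n/k-O(\log n)$, with running time $O(n^{2^{k+1}k^2})$ in the range of Theorem~\ref{main}. The non-extremal case of~\cite{HK} is the simplest earlier solution of the search problem that we know, and is the work closest to ours. For other degree conditions see~\cite{GH,HT}.

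\subsection{Weightings and divisibility barriers}

The basic obstruction to a perfect matching in this range is parity, as in the following example from~\cite{RRS}.

\begin{construct} \label{parity}
Fix $T \sub V$ of odd size, and take as edges all $k$-sets $e$ for which $|e \cap T|$ is even.
\end{construct}

Our certificates generalise this example. They are the insoluble full pairs of~\cite{KKM}, written in terms of groups rather than lattices (see Remark~\ref{dictionary}).

\begin{defin} \label{def:weight}
Let $H$ be a $k$-graph on $V$.
\begin{enumerate}[(i)]
\item A \emph{weighting} consists of an abelian group $G$ of order at most $k-1$, a map $f:V \to G$ and an element $g \in G$. The \emph{weight} of a set $U \sub V$ of size divisible by $k$ is
\[ w(U)=\sum_{v \in U} f(v)-\frac{|U|}{k}\,g. \]
For a matching $M$ we write $w(M)=w(V(M))=\sum_{e \in M} w(e)$.
\item A \emph{solution} is a matching $M$, possibly empty, with $w(M)=w(V)$.
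\item A \emph{certificate} is a weighting that has no solution.
\end{enumerate}
\end{defin}

A perfect matching is a solution for every weighting, so a certificate proves that there is no perfect matching. In Construction~\ref{parity} we may take $G=\Z/2\Z$, $f$ the indicator function of $T$, and $g=0$.

\subsection{Main structural results}

If $n$ is bounded then exhaustive search takes constant time and serves as its own certificate. We may therefore work in the following setting.

\begin{setup} \label{setup}
Let $k \ge 3$ and $\gamma>0$, and let $n$ be a multiple of $k$ that is large in terms of $k$ and $\gamma$. Let $H$ be a $k$-graph on an $n$-set $V$ with $\delta_{k-1}(H) \ge (1/k+\gamma)n$.
\end{setup}

The degree condition will be used only in this form:
\begin{equation} \label{eq:deg}
|N(A) \sm S|>n/k \quad \text{whenever } |A|=k-1 \text{ and } |S|=O(\log n).
\end{equation}

Call $U \sub V$ \emph{matchable} if $H[U]$ has a perfect matching. Given a weighting, call $W \sub V$ an \emph{absorber} if $W \cup U$ is matchable for every $U \sub V \sm W$ such that $k$ divides $|U|$, $|U| \le 2k^3$ and $w(U)=0$. Taking $U=\emptyset$ shows that absorbers are matchable. Theorem~\ref{main} will follow quickly from the next lemma.

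\begin{lemma} \label{absorbers}
Under Setup~\ref{setup}, in time $O(n^k)$ we can find a weighting and $k^2$ disjoint absorbers for it, each of size $O(\log n)$. For each of these absorbers $W$ and any $U$ as above, a perfect matching of $H[W \cup U]$ can be found in time $O(n^k)$.
\end{lemma}

The method also gives the structure theorem~\cite[Theorem 1.10]{KKM}, which has a weaker degree assumption. It is not needed for Theorem~\ref{main}.

\begin{thm} \label{structure}
Suppose that $k \ge 3$, $1/n \ll \eps \ll \gamma \ll 1/k$ and $k \mid n$. Let $H$ be an $n$-vertex $k$-graph in which every vertex lies in at least $\gamma n^{k-1}$ edges, and all but at most $\eps n^{k-1}$ of the $(k-1)$-sets have at least $(1/k+\gamma)n$ neighbours. Then $H$ has no perfect matching if and only if it has a certificate for which some set of at most $2k(k-3)$ vertices meets every edge of non-zero weight.
\end{thm}

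\subsection{Outline of the proof}

We follow Han's plan~\cite{H}, which builds on the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi. One sets aside a solution and some absorbers, matches almost all other vertices, releases a few edges so that the uncovered set has weight zero, and absorbs this set.

The difficulty lies in finding the absorbers. In~\cite{H,HK} this takes several stages. A hierarchy of densities is used to partition $V$ so that any two vertices in a part are reachable in the sense of Lo and Markstr\"om~\cite{LM}. Absorbing sets are then counted, a random family of them is selected, and in~\cite{HK} the selection is derandomised by a method of Garbe and Mycroft~\cite{GM}.

Our contribution is Lemma~\ref{sockets}, which replaces these stages by one greedy construction. We cover $V$ by $O(\log n)$ neighbourhoods, and merge the resulting parts whenever a further neighbourhood meets two of them. For each part this builds a single small set, a `socket', that any other vertex of the part completes to a matchable set. To get many sockets we repeat the construction on fresh vertices. The partitions obtained may differ, but their common refinement still has fewer than $k$ parts, however large the fixed number of repetitions.

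\subsection{Contents}

Section~\ref{sec:alg} deduces Theorem~\ref{main} from Lemma~\ref{absorbers}. Section~\ref{sec:full} shows how a lattice gives a weighting, and Section~\ref{sec:key} proves Lemma~\ref{absorbers}, which completes the proof of the main theorem. Theorem~\ref{structure} is proved in Section~\ref{sec:structure}, and Section~\ref{sec:end} discusses tightness. No proof relies on a quoted result.

\subsection{Notation and terminology}

We write $Z+v$ for $Z \cup \{v\}$ and $H-S$ for $H[V \sm S]$. The notation $a \ll b$ means that $a$ is sufficiently small in terms of $b$. Running times refer to a unit-cost random access machine. We store $H$ as an adjacency array, which can be built from a list of edges in time $O(n^k)$.

\section{Algorithms and analysis} \label{sec:alg}

The algorithm uses two subroutines besides Lemma~\ref{absorbers}. The first searches for a solution, and so also checks certificates. Part (i) below is the pigeonhole argument of~\cite[Proposition 6.10]{KKM}, and part (ii) uses the representative families of Monien~\cite{M}.

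\begin{lemma} \label{solve}
Fix a weighting of any $n$-vertex $k$-graph.
\begin{enumerate}[(i)]
\item In any matching we can find, in time $O(n)$, a submatching of the same weight with at most $|G|-1 \le k-2$ edges.
\item In time $O(n^k)$ we can find a solution with at most $k-2$ edges, or determine that there is no solution of any size.
\end{enumerate}
\end{lemma}

\begin{proof}
Given any $|G|$ edges of a matching, two of the $|G|+1$ partial sums of their weights agree. So some non-empty set of these edges has weight zero and can be deleted. Repeating this proves (i).

For (ii), it now suffices to consider matchings with at most $k-2$ edges. Trying them all takes time $O(n^{k(k-2)})$, which is already enough for the running time in~\cite{KKM}. To do better, we define a subfamily $\rep_q(E)$ of any family $E$ of edges. It is empty if $E$ is empty. Otherwise we pick any $e \in E$ and put
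\[ \rep_0(E)=\{e\}, \qquad \rep_q(E)=\{e\} \cup \bigcup_{x \in e} \rep_{q-1}(E-x) \quad (q \ge 1), \]
where $E-x$ consists of the members of $E$ that avoid $x$. If a set $S$ of at most $q$ vertices is disjoint from some member of $E$, then it is disjoint from some member of $\rep_q(E)$. Indeed, either $S$ misses $e$, or it contains some $x \in e$ and we apply induction to $S \sm \{x\}$ and $E-x$.

For each $a \in G$ let $E_a$ be the set of edges of weight $a$, and retain only the edges of $\rep_{k^2}(E_a)$. This takes time $O(n^k)$ and leaves $O(1)$ edges. In a solution with at most $k-2$ edges, we can exchange the edges one at a time for retained edges of the same weight, keeping them disjoint. So it suffices to search among the retained edges.
\end{proof}

The second subroutine is the augmentation argument of~\cite[Fact 2.1]{RRS}.

\begin{lemma} \label{almost}
Under Setup~\ref{setup}, if $|S|=O(\log n)$ then in time $O(n^2)$ we can find a matching in $H-S$ that misses fewer than $k^2$ vertices of $V \sm S$.
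\end{lemma}

\begin{proof}
Suppose that a matching $M$ in $H-S$ misses at least $k^2$ vertices of $V \sm S$, and choose disjoint $(k-1)$-sets $A_1,\dots,A_k$ among them. If some $A_i$ has an uncovered neighbour outside $S$ then we can add an edge to $M$. Otherwise~\eqref{eq:deg} gives $\sum_i |N(A_i) \cap V(M)|>n \ge k|M|$, so some $e \in M$ satisfies
\begin{equation} \label{eq:rich}
\sum_{i=1}^k |N(A_i) \cap e|>k.
\end{equation}
The bipartite graph joining each $A_i$ to its neighbours in $e$ has $k$ vertices on each side and more than $k$ edges. It is not a star, so it has two disjoint edges. Hence we can replace $e$ by two disjoint edges $A_i+x$ and $A_j+y$ with $x,y \in e$. Each augmentation takes time $O(n)$, and there are at most $n/k$ of them.
\end{proof}

\begin{proc} \label{find}
The input is a $k$-graph $H$ as in Setup~\ref{setup}.
\begin{enumerate}[1.]
\item Find a weighting and $k^2$ disjoint absorbers by Lemma~\ref{absorbers}.
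\item Search for a solution $M_0$ with at most $k-2$ edges by Lemma~\ref{solve}(ii). If there is none, output the weighting and halt.
\item Discard the absorbers that meet $V(M_0)$, and take a perfect matching of each remaining absorber. By Lemma~\ref{almost}, extend their union to a matching $M$ in $H-V(M_0)$ such that $U_0=V \sm V(M_0 \cup M)$ has size less than $k^2$.
\item By Lemma~\ref{solve}(i), find $M' \sub M$ with $|M'| \le k-2$ and $w(M')=w(M)$. Put $U=U_0 \cup V(M')$.
\item Choose a remaining absorber $W$ disjoint from $U$. Output $M_0$, the edges of $M$ outside $W \cup U$, and a perfect matching of $H[W \cup U]$.
\end{enumerate}
\end{proc}

\begin{proof}[Proof of Theorem~\ref{main}]
We run Procedure~\ref{find}, each step of which takes time $O(n^k)$. If it halts at step 2 then the output is a certificate, and this can be checked by Lemma~\ref{solve}(ii).

Otherwise at least $k^2-k(k-2)=2k$ absorbers remain after step 3. They all avoid $U_0$, and each edge of $M'$ meets at most one of them, so $W$ can be chosen in step 5. The size of $U$ is a multiple of $k$ less than $2k^2$, and
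\[ w(U)=w(U_0)+w(M)=w(V)-w(M_0)=0. \]
Hence $W \cup U$ is matchable. This set is the union of $U_0$ and some edges of $M$, so the output is a perfect matching of $H$.
\end{proof}

\section{Fullness} \label{sec:full}

We use some terms from~\cite{KKM}. Given a partition $\Part=(V_1,\dots,V_d)$ of $V$, the \emph{index vector} of $U \sub V$ is $\ib(U)=(|U \cap V_1|,\dots,|U \cap V_d|)$. An \emph{$r$-vector} is an element of $\Z^d$ with non-negative entries summing to $r$, and $\ub_1,\dots,\ub_d$ are the unit vectors. A set $I$ of $k$-vectors is \emph{full} if every $(k-1)$-vector $\vb$ has $\vb+\ub_j \in I$ for some $j$. The next lemma is a form of~\cite[Lemma 6.4 and Theorem 6.7]{KKM}, which we prove directly by counting a sumset.

\begin{lemma} \label{group}
Let $k \ge 3$, let $\Part$ have $d \le k-1$ parts, and let $L$ be the subgroup of $\Z^d$ generated by a full set of $k$-vectors. Then there is a weighting such that, for every $U \sub V$ of size divisible by $k$, we have $w(U)=0$ if and only if $\ib(U) \in L$.
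\end{lemma}

\begin{proof}
Let $x_j$ be the image of $\ub_j$ in $\Z^d/L$. Put $D=\{x_1,\dots,x_d\}$ and $G=\{x-x_1 : x \in D\}$. Fullness says that any sum of $k-1$ elements of $D$, with repetition allowed, lies in $-D$. In particular $D+D+(k-3)x_1 \sub -D$, so $|G+G| \le |G|$. As $0 \in G$, it follows that $G+G=G$. Thus the finite set $G$ is a subgroup, and its order is at most $d$.

Let $f(v)=x_j-x_1$ for $v \in V_j$. Let $g=-kx_1$, which lies in $G$ because $-(k-1)x_1 \in D$. Then $w(U)=\sum_j |U \cap V_j|\,x_j$, which is the image of $\ib(U)$ in $\Z^d/L$.
\end{proof}

For fixed $k$ there are finitely many choices of $d$ and $L$, so $G$, $g$ and the values of $f$ on the parts can be tabulated in advance.

\section{The key lemmas} \label{sec:key}

In the first subsection we construct a partition with many sockets for each part. In the second we assemble these into absorbers.

\subsection{Sockets}

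\begin{defin}
A set $Z \sub V$ is a \emph{socket} for $X \sub V$ if $Z+v$ is matchable for every $v \in X \sm Z$.
\end{defin}

Any $(k-1)$-set $A$ is a socket for $N(A)$, and a socket for $X$ is a socket for every subset of $X$. The reachable sets of~\cite{LM} are sockets for pairs, and the usual way of concatenating them works in general.

\begin{prop} \label{glue}
Let $Z$ and $Z'$ be disjoint sockets for $X$ and $X'$ respectively, and let $x \in X \cap X'$ lie outside $Z \cup Z'$. Then $Z \cup Z' \cup \{x\}$ is a socket for $X \cup X'$.
\end{prop}

\begin{proof}
Let $v \in X \cup X'$ lie outside $Z \cup Z' \cup \{x\}$. By symmetry we may assume that $v \in X$. Then $Z+v$ and $Z'+x$ are disjoint and matchable.
\end{proof}

We call this operation \emph{gluing at $x$}. Each of our sockets will be built from $O(\log n)$ sets of size $k-1$ by gluing. We record the gluings, so that the proof above gives a recursion with $O(\log n)$ calls for writing down a perfect matching of $Z+v$.

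\begin{lemma} \label{sockets}
Let $t$ be a positive integer depending only on $k$. Under Setup~\ref{setup}, in time $O(n^k)$ we can find a partition $\Part$ of $V$ into parts of size greater than $n/k$, and $t$ sockets for each part, such that all of these sockets are pairwise disjoint and have size $O(\log n)$.
\end{lemma}

\begin{proof}
Call a vertex \emph{used} once it has been put in a socket, and \emph{free} until then. Call a set free if all its vertices are free. Only $O(\log n)$ vertices will ever be used, so by~\eqref{eq:deg} every $(k-1)$-set always has more than $n/k$ free neighbours. Consequently, at all times,
\begin{itemize}
\item[(A)] each $v \in V$ lies in $N(A)$ for at least a $1/k$ proportion of the free $(k-1)$-sets $A$.
\end{itemize}
To see this, suppose that $m$ vertices are free. We obtain such a set $A=B+y$ by choosing a free $(k-2)$-set $B$ avoiding $v$ and a free neighbour $y$ of $B+v$. This gives at least $\binom{m-1}{k-2} \frac{n}{k(k-1)} \ge \frac1k \binom{m}{k-1}$ different sets.

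We carry out $kt$ rounds, each consisting of Steps 1 and 2 below. Each round produces its own partition of $V$, with one new socket for each part. Used vertices stay used in later rounds.

\medskip
\noindent\textbf{Step 1: Covering.}
Let $Y$ be the set of vertices not yet given a part in this round, so initially $Y=V$. By (A) and averaging, some free $(k-1)$-set $A$ has $|N(A) \cap Y| \ge |Y|/k$. Make $N(A) \cap Y$ a part, with socket $A$, and repeat until $Y$ is empty. Since $|Y|$ decreases geometrically, we get $O(\log n)$ parts. Each $A$ is found in time $O(n^{k-1}|Y|)$, so the total time is $O(n^k)$.

\medskip
\noindent\textbf{Step 2: Merging.}
Examine each $(k-1)$-set $A$ once. Suppose that $A$ is free and has free neighbours $x,x'$ in different parts $X,X'$, whose sockets are $Z,Z'$. Then replace $X$ and $X'$ by the single part $X \cup X'$. Its socket is $Z \cup A \cup Z' \cup \{x,x'\}$, obtained by gluing at $x$ and then at $x'$.

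Each merger uses $k+1$ vertices and reduces the number of parts, so this step uses $O(\log n)$ vertices and takes time $O(n^k)$. Parts only grow and the set of free vertices only shrinks. Hence, from the end of the round onwards, its partition has the following property:
\begin{itemize}
\item[(B)] the free neighbours of any free $(k-1)$-set all lie in one part.
\end{itemize}

\medskip
\noindent\textbf{Step 3: The common refinement.}
Let $R$ be the set of vertices used in the $kt$ rounds. Let $\Part$ be the partition of $V \sm R$ in which two vertices share a part if and only if they do so in every round. By (A), any $v \in V \sm R$ is a neighbour of some free $(k-1)$-set $A$. By (B), all free neighbours of $A$ lie in the same part of $\Part$ as $v$. So every part of $\Part$ has size greater than $n/k$, and there are fewer than $k$ parts.

We can therefore allot $t$ rounds to each $X \in \Part$, with no round allotted twice. From each of these rounds we take the socket of the part containing $X$. This gives $t$ sockets for each $X$, all pairwise disjoint.

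\medskip
\noindent\textbf{Step 4: Placing the used vertices.}
It remains to extend $\Part$ to $R$. For each $v \in R$ in turn, choose $kt$ disjoint free edges $A+x$ with $v \in N(A)$. Each is found in time $O(n)$, by constructing $A$ as in the proof of (A) and taking a free neighbour $x$, while avoiding the edges already chosen. Some part $X$ contains at least $t$ of the vertices $x$. Glue $t$ of the corresponding sets $A$ to the $t$ sockets of $X$, one to each, at the respective vertices $x$. The results are sockets for $X+v$, so we may add $v$ to $X$.

This step uses $kt|R|=O(\log n)$ further vertices. They lie outside $R$, so they already belong to parts of $\Part$.
\end{proof}

\subsection{Absorbers}

As in~\cite{H}, we reserve some edges of each common index vector, so that integer combinations with coefficients of either sign can be realised.

\begin{proof}[Proof of Lemma~\ref{absorbers}]
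Choose a positive integer $c=c(k)$ with the following property. If $d<k$ and $I \sub \Z^d$ is a set of $k$-vectors, then every vector with entries in $[0,2k^3]$ that is an integer combination of $I$ is such a combination with coefficients in $[-c,c]$. This is possible as there are only finitely many cases.

Let $m=2ck^2$ and apply Lemma~\ref{sockets} with $t=2k^{k+1}m$. In one pass through the edges, choose a matching $F$ that is maximal subject to having at most $m$ edges of each index vector. There are at most $k^k$ possible index vectors, so $|V(F)| \le t/2$. Let $I$ be the set of index vectors that occur exactly $m$ times in $F$.

By maximality, every edge of $H-V(F)$ has its index vector in $I$. As the parts are large, every $(k-1)$-vector is the index vector of some $A \sub V \sm V(F)$, and $A$ has a neighbour outside $V(F)$ by~\eqref{eq:deg}. So $I$ is full, and we take the weighting given by Lemma~\ref{group}.

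Each part has at least $t/2$ sockets that avoid $V(F)$. So we can give each $x \in V(F)$ its own such socket $Z_x$ for the part containing $x$. Split the edges of $F$ with index vector in $I$ into $2k^2$ matchings, each with exactly $c$ edges of every index vector in $I$, and arrange these in $k^2$ pairs. For each pair $(F_1,F_2)$ put
\[ W=V(F_1 \cup F_2) \cup \bigcup_{x \in V(F_1)} Z_x. \]
These $k^2$ sets are disjoint and have size $O(\log n)$.

To see that $W$ is an absorber, let $U \sub V \sm W$ have size at most $2k^3$ and weight zero. Then $\ib(U)=\sum_{\vb \in I} a_\vb \vb$ for some integers $a_\vb \in [-c,c]$. Choose $F' \sub F_1 \cup F_2$ with exactly $c-a_\vb$ edges of index vector $\vb$ for each $\vb \in I$. Then
\[ \ib(U \cup V(F'))=\sum_{\vb \in I} c\,\vb=\ib(V(F_1)), \]
so there is a bijection $\pi:V(F_1) \to U \cup V(F')$ that preserves parts. The matchable sets $Z_x+\pi(x)$ for $x \in V(F_1)$, together with the edges of $(F_1 \cup F_2) \sm F'$, partition $W \cup U$. Finding $F'$ and $\pi$ takes constant time, and the recorded gluings then give the perfect matching.
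\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Proof of the structure theorem} \label{sec:structure}

Theorem~\ref{structure} needs two more lemmas. The first replaces Lemma~\ref{almost} under the weaker degree assumption, and the second gives the bound $2k(k-3)$. Call a $(k-1)$-set \emph{good} if it has at least $(1/k+\gamma)n$ neighbours, and \emph{bad} otherwise.

\subsection{Almost perfect matchings}

We augment as before, making random choices in order to avoid the bad sets.

\begin{lemma} \label{almost2}
Any $H$ as in Theorem~\ref{structure} has a matching that misses fewer than $k^3$ vertices.
\end{lemma}

\begin{proof}
Let $M$ be a maximum matching, and suppose that $U$ is a set of $k^3$ uncovered vertices. Extend $M$ to a partition of $V \sm U$ into $k$-sets, called \emph{blocks}. We will \emph{open} blocks step by step, and build a matching $M'$ within $U$ and the open blocks. Write $\ell$ for the number of open blocks. If we reach $|M'|>\ell$, then $M'$ and the unopened edges of $M$ form a matching larger than $M$, a contradiction.

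First, for each $u \in U$ in turn, choose uniformly at random an edge consisting of $u$ and vertices from $k-1$ distinct unopened blocks. There are at least $\gamma n^{k-1}-O(n^{k-2})$ choices. Add this edge to $M'$ and open those blocks.

Then repeat the following step while $|M'| \le \ell$. The open blocks contain $k^3+k\ell-k|M'| \ge k^3$ vertices not covered by $M'$, and these lie in at least $k^2$ blocks. Among them choose disjoint $(k-1)$-sets $A_1,\dots,A_k$, each meeting $k-1$ blocks. If one of these sets is bad, the process fails. Otherwise $\sum_i |N(A_i)| \ge n+k\gamma n$. The blocks $e$ that violate~\eqref{eq:rich} contribute at most $n$ to this sum in total, and any block contributes at most $k^2$. So at least $\gamma n/k-O(1)$ unopened blocks satisfy~\eqref{eq:rich}. Open one such block $e$ uniformly at random, and add to $M'$ two disjoint edges $A_i+x$ and $A_j+y$ with $x,y \in e$, as in Lemma~\ref{almost}. This raises $|M'|-\ell$ by one, so the whole process has at most $k^4$ steps.

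Conditional on the past, any $j$ given blocks are all opened at a given step with probability $O(n^{-j})$. Summing over the ways of assigning blocks to steps, any $k-1$ given blocks are all eventually opened with probability at most $Cn^{-(k-1)}$, where $C$ depends only on $k$ and $\gamma$. Failure requires a bad set that meets $k-1$ open blocks, so it has probability at most $C\eps<1$. Hence some outcome reaches $|M'|>\ell$.
\end{proof}

\subsection{Passing to a quotient}

The next lemma corresponds to~\cite[Lemma 8.16]{KKM}. We keep the idea of enlarging a set of sums along a chain of subgroups, but count the enlargements once for the whole chain.

\begin{lemma} \label{cover}
Let $k \ge 3$. If a $k$-graph $H$ has a certificate, then it has one for which some set of at most $2k(k-3)$ vertices meets every edge of non-zero weight.
\end{lemma}

\begin{proof}
Fix a certificate with group $G$. Note that $|G| \ge 2$, as $w(V) \ne 0$. For any subgroup $K$, reduction modulo $K$ gives a weighting with group $G/K$. For $S \sub V$, let $\Sigma(S)$ be the set of weights of matchings in $H[S]$, and let $K(S)$ be the subgroup generated by the weights of the edges of $H-S$. Start with $S=\emptyset$ and repeat the following.
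\begin{enumerate}[(a)]
\item If some edge $e$ of $H-S$ has $\Sigma(S)+w(e) \not\sub \Sigma(S)$, add its vertices to $S$.
\item Otherwise put $K=K(S)$. Then $w(V) \notin \Sigma(S)=\Sigma(S)+K$, so $H[S]$ contains no solution modulo $K$. If $H$ contains none either, stop. If it contains one, use Lemma~\ref{solve}(i) to choose one with at most $|G/K|-1$ edges, and add its vertices to $S$.
\end{enumerate}
When we stop, the weighting modulo $K$ is a certificate, and $S$ meets all its edges of non-zero weight. It remains to bound $|S|$.

Each use of (a) enlarges $\Sigma(S)$, which always contains $0$ and never contains $w(V)$. So (a) contributes at most $|G|-2$ edges. If (b) adds a solution modulo $K$, then $K$ is non-trivial. Moreover $K$ never occurs in (b) again, because $H[S]$ now contains that solution. Since $K(S)$ shrinks as $S$ grows, these subgroups form a strictly decreasing chain. If there are $s$ of them, then (b) contributes at most $\sum_{j=1}^s (2^{-j}|G|-1)<|G|-1$ edges, and hence at most $|G|-2$. Therefore $|S| \le 2k(|G|-2) \le 2k(k-3)$.
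\end{proof}

\subsection{The full result}

\begin{proof}[Proof of Theorem~\ref{structure}]
A certificate rules out a perfect matching. For the converse, we first check that the construction of Section~\ref{sec:key} still works, ignoring running times. Inequality~\eqref{eq:deg} holds for good sets. Also, every vertex is a neighbour of at least
\[ (\gamma-\eps)n^{k-1}-O(n^{k-2}\log n) \ge \gamma n^{k-1}/2 \]
good free sets. So in Lemma~\ref{sockets}, property (A) and Step 1 hold with $\gamma/2$ in place of $1/k$. Step 2 uses no degree condition, and in Steps 3 and 4 we choose the sets $A$ to be good. In the proof of Lemma~\ref{absorbers}, each $(k-1)$-vector is the index vector of at least $(n/2k)^{k-1}/(k-1)!>\eps n^{k-1}$ subsets of $V \sm V(F)$. One of these is good, so $I$ is again full.

Now follow Procedure~\ref{find}, using Lemma~\ref{almost2} in step 3. This is allowed, as deleting $V(M_0)$ and the remaining absorbers preserves the hypotheses with $\gamma/2$ and $2\eps$ in place of $\gamma$ and $\eps$. In step 4 we have $|U|<k^3+k^2 \le 2k^3$. So, as in the proof of Theorem~\ref{main}, we obtain a perfect matching or a certificate. In the latter case we apply Lemma~\ref{cover}.
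\end{proof}

\begin{rem} \label{dictionary}
In~\cite{KKM} the theorem is stated for pairs $(\Part,L)$. Here $\Part$ has $d \le k-1$ parts, which may be empty, and $L$ is generated by a full set of $k$-vectors and contains no $\ub_i-\ub_j$ with $i \ne j$. Such a pair is a $C$-certificate if no matching $M$ with fewer than $d$ edges has $\ib(V \sm V(M)) \in L$, and some $C$ vertices meet every edge whose index vector is not in $L$.

The two forms are equivalent. Lemmas~\ref{group} and~\ref{solve}(i) turn a $C$-certificate into a certificate in our sense, with $|G| \le d$, whose edges of non-zero weight all meet the same $C$ vertices. Conversely, given such a certificate, take the parts $f^{-1}(a)$ for $a \in G$, and let $L$ be generated by the $k$-vectors $\vb$ with $\sum_a v_a a=g$. These form a full set. Regard $w$ as a homomorphism on the integer vectors whose sum is divisible by $k$. It vanishes on $L$, so $L$ contains no $\ub_a-\ub_b$ with $a \ne b$, and no $\ib(V \sm V(M))$ with $M$ a matching. Every edge of weight zero has its index vector in $L$, so we have a $C$-certificate.
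\end{rem}

\section{Concluding remarks} \label{sec:end}

\subsection{Tightness of the running time}

For $\gamma<1/2-1/k$ the exponent in Theorem~\ref{main} cannot be reduced. Indeed, for large $n$, Construction~\ref{parity} with $|T|$ within $1$ of $n/2$ satisfies the degree condition and has no perfect matching. Adding any one of its $\Omega(n^k)$ non-edges $e$ creates a perfect matching, since $T \sm e$ has even size and can be shared out in pairs among the other $n/k-1$ edges. A deterministic algorithm must therefore inspect all of these entries of the adjacency array.

\subsection{Other degree conditions}

In Sections~\ref{sec:alg} and~\ref{sec:key}, inequality~\eqref{eq:deg} is applied only to sets of size less than $C\log n$, where $C$ depends only on $k$. So the same proof gives Theorem~\ref{main} under the assumption $\delta_{k-1}(H) \ge n/k+C\log n$. It does not reach the codegrees $n/k$ and $n/k-O(\log n)$ treated in~\cite{H,HK}, where $k$-graphs with a very large independent set require a separate analysis.

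\end{document}
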